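\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\la{\lambda}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\EE{\mathbf{E}}
\def\Alg{\mathfrak{A}}
\def\Grig{\mathfrak{G}}
\def\DD{\mathcal{D}}
\def\ba{\mathbf{a}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}


\begin{document}

\title{Randomized amenable groups without fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the group $L_0(\phi,G)$ of random variables with values in an amenable group $G$, for the topology of convergence in a diffuse submeasure $\phi$. It is known to be extremely amenable when $G$ is solvable, and also when $\phi$ is not elliptic. We prove that it is not extremely amenable in general: a counterexample is given by the first Grigorchuk group and the Hausdorff content of any dimension $\alpha<1/2$ on the unit interval. The proof replaces the law of a random variable by a non-linear invariant with values in a $2$-torus. We then show that the exponent is sharp: in dimension $\alpha\geq 1/2$, including the elliptic case $\alpha=1/2$, the group is extremely amenable for every amenable topological group $G$.
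\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Context}
In \cite{MARIN}, Marin replaces the simplex of probability measures on a set by the space of random variables with values in this set. One benefit, stressed in \S 1.1 there, is that a group $G$ acts freely on $G$-valued random variables, although it may fail to act freely on their laws. Convex combinations are no longer available, but one can cut the sample space into intervals and rescale the pieces. We apply this idea to a fixed point problem in topological dynamics.

A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. It is \emph{amenable} if this holds for its continuous affine actions on non-empty compact convex subsets of locally convex spaces. A \emph{submeasure} on an algebra of subsets of a set $\Omega$ is a real-valued, monotone and subadditive function $\phi$ with $\phi(\emptyset)=0$. It is \emph{diffuse} if $\Omega$ has finite covers by sets of arbitrarily small submeasure. For $G$ a topological group, $L_0(\phi,G)$ is the group of measurable maps $\Omega\to G$ with finite image, with the pointwise product and the topology for which the sets
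$$
\{x \ ;\ \phi(\{x\notin V\})<\eps\},\qquad V \mbox{ a neighborhood of } 1\in G,\quad \eps>0,
$$
form a basis of neighborhoods of the identity. This construction goes back to Hartman and Mycielski \cite{HM} and to Herer and Christensen \cite{HC}. Some authors pass to the completion, which has no effect on extreme amenability.

These groups provided the first examples of extremely amenable groups, and the problem of finding the pairs $(\phi,G)$ for which $L_0(\phi,G)$ is extremely amenable has been pursued ever since (see the introductions of \cite{SABOK} and \cite{SS}). For $\phi$ diffuse and $G$ amenable, extreme amenability is known in the following cases.
\begin{itemize}
\item $G=\R$ and $\phi$ is pathological, that is, dominates no non-zero measure (Herer and Christensen \cite{HC}).
\item $\phi$ is a measure (Glasner \cite{GLASNER} and Furstenberg--Weiss for the circle, Pestov \cite{PESTOV} for locally compact groups, Pestov and Schneider \cite{PS} in general).
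\item $G$ is solvable and $\phi$ is arbitrary (Farah and Solecki \cite{FS} for compact groups, Sabok \cite{SABOK} in general).
\item $G$ is arbitrary and $\phi$ is not \emph{elliptic} (Schneider and Solecki \cite{SS}, Corollary 7.6). This includes all measures and all pathological submeasures; the definition is recalled in Section \ref{sect:prelim}.
\end{itemize}
The third result rests on Borsuk--Ulam theorems, and the fourth one on concentration of measure. Concentration may fail for elliptic submeasures \cite{FS,SS}, but the third result shows that this failure alone does not destroy extreme amenability. These works thus leave open whether any additional hypothesis is needed at all:
\begin{quote}
\emph{Is $L_0(\phi,G)$ extremely amenable for every diffuse submeasure $\phi$ and every amenable group $G$?}
\end{quote}
We show that the answer is no, and we locate the exact threshold in the scale of Hausdorff contents.

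\subsection{Constructions and results}

From now on $\Omega=[0,1)$, with Lebesgue measure $\la$. All intervals are of the form $[a,b)$, and $\Alg$ is the algebra of their finite unions. For $Z$ a set, $L(Z)$ denotes the set of maps $\Omega\to Z$ with finite image and fibers in $\Alg$. For $0<\alpha\leq 1$, the \emph{Hausdorff content} of dimension $\alpha$ is
$$
\phi_\alpha(A)=\inf\Big\{\sum_{i=1}^r\la(I_i)^\alpha \ ;\ A\subset I_1\cup\dots\cup I_r,\ \mbox{each $I_i$ an interval}\Big\},\qquad A\in\Alg.
$$
We have $\phi_\alpha(A)\geq\la(A)^\alpha$, with equality for intervals. Hence $\phi_\alpha$ is a diffuse submeasure, and $d_\alpha(x,y)=\phi_\alpha(\{x\neq y\})$ is a metric on $L(Z)$. When $G$ is a discrete group, this metric is bi-invariant on $L(G)$ and defines the topology of $L_0(\phi_\alpha,G)$. We identify $G$ with the subgroup of constant maps.

Every $s\in G\setminus\{1\}$ moves every $x\in L(G)$ at distance $1$. We would like to detect this by a Lipschitz map to a compact space. The probability law $p(x)\in\ell^1(G)$ is of no help when $G$ is amenable, because a random variable which is uniformly distributed on a F\o lner set has an almost invariant law. As a substitute we use maps to the torus
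$$
M=\{(z_1,z_2)\in\C^2\ ;\ |z_1|=|z_2|=1\},\qquad d(z,z')=\max(|z_1-z_1'|,|z_2-z_2'|).
$$
It has diameter $2$, and $d(z,z')=2$ means that $z_1'=-z_1$ or $z_2'=-z_2$. For $S$ a finite subset of $G$, we call a map $f:L(G)\to M$ \emph{$S$-antipodal} if
$$
\forall x\in L(G)\ \ \exists s\in S\qquad d(f(sx),f(x))=2 .
$$
A standard argument turns such a map into an action without fixed point.

\begin{proposition}\label{prop:flow}
Let $G$ be a discrete group and $S\subset G$ a finite set. If some $S$-antipodal map $L(G)\to M$ is Lipschitz for $d_\alpha$, then $L_0(\phi_\alpha,G)$ is not extremely amenable.
\end{proposition}
\begin{proof}
Let $C$ be a Lipschitz constant of this map, and $X$ the set of all $S$-antipodal $C$-Lipschitz maps $L(G)\to M$. It is a non-empty closed subset of the compact space $M^{L(G)}$. Since $d_\alpha$ is right-invariant, the formula $(\gamma f)(x)=f(x\gamma)$ defines an action of $L(G)$ on $X$. Since $d_\alpha$ is left-invariant, we have
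$$
d\big((\gamma f)(x),(\gamma_0f_0)(x)\big)\leq C\,d_\alpha(\gamma,\gamma_0)+d\big(f(x\gamma_0),f_0(x\gamma_0)\big),
$$
so the action is jointly continuous. A fixed point would be a constant map, and a constant map is not $S$-antipodal.
\end{proof}

Our main theorem constructs such maps from a purely algebraic hypothesis.

\begin{theorem}\label{theo:main} (see Section \ref{sect:antipodal})
Let $H$ be a non-trivial finitely generated group such that $H\times H$ embeds in $H$, and let $G$ be a discrete group containing $H$. Then, for every $\alpha\in(0,1/2)$, the group $L_0(\phi_\alpha,G)$ is not extremely amenable.
\end{theorem}

This hypothesis is compatible with amenability. The first Grigorchuk group $\Grig$ is an infinite finitely generated group of subexponential growth, hence amenable \cite{GRIG}. It has a subgroup $H$ of index $16$, the normal closure of $(ab)^2$ in the usual notation, which contains a copy of $H\times H$ (\cite{HARPE}, Chapter VIII). Being of finite index, $H$ is infinite and finitely generated. This answers the question above.

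\begin{corollary}\label{cor:grig}
For $0<\alpha<1/2$, the group $L_0(\phi_\alpha,\Grig)$ is not extremely amenable, although $\phi_\alpha$ is diffuse and $\Grig$ is amenable.
\end{corollary}

Note that $L(\Grig)$ is a directed union of finite powers of $\Grig$. It is therefore amenable even as a discrete group, and the actions we obtain do have invariant measures.

In the opposite direction, $\phi_\alpha$ is elliptic exactly when $\alpha\leq 1/2$, so that \cite{SS} applies for $\alpha>1/2$ but not at the critical value. We settle this value too.

\begin{theorem}\label{theo:critical} (see Section \ref{sect:critical})
For every amenable topological group $G$, the group $L_0(\phi_{1/2},G)$ is extremely amenable.
\end{theorem}

For $\alpha\geq1/2$ we have $\phi_\alpha\leq\phi_{1/2}$, so every continuous action of $L_0(\phi_\alpha,G)$ is a continuous action of $L_0(\phi_{1/2},G)$. Combining this with Corollary \ref{cor:grig}, we get the threshold.

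\begin{corollary}\label{cor:threshold}
For $0<\alpha\leq1$, the following are equivalent.
\begin{enumerate}
\item $L_0(\phi_\alpha,G)$ is extremely amenable for every amenable topological group $G$.
\item $L_0(\phi_\alpha,\Grig)$ is extremely amenable.
\item $\alpha\geq1/2$.
\end{enumerate}
\end{corollary}

Let us describe the construction behind Theorem \ref{theo:main}. Cut $\Omega$ into $n$ equal intervals, and rescale the restrictions of $x$ to get random variables $x_1,\dots,x_n$. The law satisfies $p(x)=\frac1n\sum_i p(x_i)$, and in this recursion the influence of each piece is divided by $n$. We build a non-linear recursion which preserves antipodality and divides the influence of each piece by almost $\sqrt n$. The commuting copies of $H$ inside $H$ are used to make the contributions of the $n$ pieces orthogonal. Then they cannot cancel, and their sum varies by about $\sqrt n$ along a ball of $H$ whose radius is only a small power of $n$. A Lipschitz envelope converts this into a variation along a single generator.

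The tools are classical: the envelope formula of McShane \cite{MCSHANE} and the orthogonal decomposition of Hoeffding and Efron--Stein \cite{ES}. Submeasures of Hausdorff type were brought into this subject in \cite{FS}. A recursion through Lipschitz maps along subdivisions of the interval also drives OpenAI's proof that Thompson's group $F$ is not amenable \cite{OAI}; there the values lie in a Hilbert ball and the aim is to exclude F\o lner sets, whereas here the target must be compact and the group may be amenable. For Theorem \ref{theo:critical}, the passage from concentration to fixed points follows Gromov--Milman \cite{GM} and Pestov \cite{PESTOV}. The new point is the concentration estimate itself. Its proof isolates a Gaussian linear part, as in Tsirelson's theory of noises \cite{TSIRELSON}.

The groups in Theorem \ref{theo:main} are infinite, and our method does not decide the following case.

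\begin{question}
Is $L_0(\phi,G)$ extremely amenable for every diffuse submeasure $\phi$ when $G$ is finite, for instance when $G$ is the alternating group $A_5$?
\end{question}

\section{Preliminaries on oscillations and variances}
\label{sect:prelim}

We first recall the terminology of \cite{SS}, which is only needed for comparison. The covering number of a family of subsets of $\Omega$ is the supremum of the ratios $k/m$ such that some sequence of $m$ members of the family covers each point at least $k$ times. A diffuse submeasure $\phi$ is elliptic if the covering number of $\{A\ ;\ \phi(A)\leq t\}$ is $O(t^2)$ as $t\to0$. For $\phi_\alpha$ and $t\leq 1$, this family contains the intervals of length at most $t^{1/\alpha}$, and all its members have measure at most $t^{1/\alpha}$. Its covering number thus lies between $t^{1/\alpha}/2$ and $t^{1/\alpha}$, and $\phi_\alpha$ is elliptic if and only if $\alpha\leq1/2$.

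For $f$ a map from $L(Z)$ to a metric space and $A\in\Alg$, we set
$$
\osc_A f=\sup\{d(f(x),f(y))\ ;\ x=y \mbox{ outside } A\}.
$$
For $n\geq2$, the \emph{$n$-adic intervals of level} $j\geq 0$ are the $[in^{-j},(i+1)n^{-j})$ with $0\leq i<n^j$.

\begin{lemma}\label{lem:osc}
If $\osc_I f\leq C\la(I)^\alpha$ for every $n$-adic interval $I$, then $f$ is $2Cn^\alpha$-Lipschitz for $d_\alpha$.
\end{lemma}
\begin{proof}
The function $A\mapsto\osc_Af$ is monotone. It is also subadditive: if $x=y$ outside $A\cup B$, then the map equal to $y$ on $A$ and to $x$ elsewhere agrees with $x$ outside $A$ and with $y$ outside $B$. An interval $I$ with $n^{-j-1}<\la(I)\leq n^{-j}$ is covered by at most two $n$-adic intervals of level $j$, hence $\osc_If\leq2Cn^\alpha\la(I)^\alpha$. It remains to sum this over a finite cover of $\{x\neq y\}$ by intervals.
\end{proof}

The symbols $\EE$, $\Var$ and $\|\cdot\|_2$ always refer to auxiliary finite probability spaces, and never to $\Omega$. Let $(\xi_k)_{k\in K}$ be a finite family of independent variables, each with finitely many values, and let $F$ be a real function of them. We write $\EE_k$ and $\Var_k$ for the mean and the variance with respect to $\xi_k$ alone. The $\EE_k$ are commuting orthogonal projections. Therefore the functions
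$$
F_J=\prod_{k\in J}(\mathrm{Id}-\EE_k)\prod_{k\notin J}\EE_k\ F,\qquad J\subset K,
$$
are pairwise orthogonal and have sum $F$. This is the decomposition of Hoeffding and Efron--Stein. We have $F_\emptyset=\EE F$ and
\begin{equation}\label{eq:hoeffding}
\Var F=\sum_{J\neq\emptyset}\|F_J\|_2^2,\qquad\qquad \EE\Var_kF=\sum_{J\ni k}\|F_J\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:products}
Let $\mathcal J$ be a set of subsets of $K$, all of the same cardinality $D\geq1$. For $J\in\mathcal J$ and $k\in J$, let $w_{J,k}$ be a real function of $\xi_k$ with variance at least $\sigma^2$. Then $F=\sum_{J\in\mathcal J}\prod_{k\in J}w_{J,k}$ has variance at least $\sigma^{2D}\,\#\mathcal J$.
\end{lemma}
\begin{proof}
Let $J\in\mathcal J$. For every other $J'\in\mathcal J$ there exists $k\in J\setminus J'$, and $\mathrm{Id}-\EE_k$ kills the term indexed by $J'$. Hence $F_J=\prod_{k\in J}(w_{J,k}-\EE w_{J,k})$. By independence $\|F_J\|_2^2\geq\sigma^{2D}$, and we conclude by \eqref{eq:hoeffding}.
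\end{proof}

\section{Antipodal maps}
\label{sect:antipodal}

Throughout this section, $0<\alpha<1/2$ and $H$ is a non-trivial finitely generated group in which $H\times H$ embeds. We fix a finite symmetric generating set $S$ of $H$ with $1\notin S$. We denote $|h|$ the word length of $h\in H$, and we set $B=S\cup\{1\}$. We are going to establish the following statement.

\begin{theorem}\label{theo:antipodal}
There exists an $S$-antipodal map $L(H)\to M$ which is Lipschitz for $d_\alpha$.
\end{theorem}

It implies Theorem \ref{theo:main}. Indeed, let $f$ be such a map and let $G$ contain $H$. A choice of representatives for the cosets $Hg$ provides a map $r:G\to H$ with $r(hg)=h\,r(g)$ for $h\in H$ and $g\in G$. The map $x\mapsto r\circ x$ from $L(G)$ to $L(H)$ is $H$-equivariant and $1$-Lipschitz. Hence $x\mapsto f(r\circ x)$ is $S$-antipodal and Lipschitz on $L(G)$, and Proposition \ref{prop:flow} applies.

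For $I$ a non-empty interval, let $\theta_I:\Omega\to I$ be the increasing affine bijection. The core of the proof is a renormalization step.

\begin{proposition}\label{prop:renorm}
There exists an integer $n\geq2$ with the following property. For every $S$-antipodal map $f:L(H)\to M$ there is an $S$-antipodal map $Tf:L(H)\to M$ such that
$$
\osc_{\theta_I(A)}Tf\leq n^{-\alpha}\osc_Af
$$
for every $A\in\Alg$ and every $n$-adic interval $I$ of level $1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theo:antipodal}]
Set $f_0(x)=((-1)^{|x(0)|},1)$. For every $h\in H$ there is $s\in S$ with $|sh|=|h|\pm1$: if $h\neq1$ we cancel the first letter of a shortest word, and if $h=1$ any $s$ will do. Thus $f_0$ is $S$-antipodal, and so are the maps $f_m=T^mf_0$.

We claim that $\osc_If_m\leq2n^{-j\alpha}$ whenever $I$ is $n$-adic of level $j\leq m$. For $j=0$ this holds because $M$ has diameter $2$. For $j\geq1$ we write $I=\theta_{I'}(I'')$, with $I'$ of level $1$ and $I''$ of level $j-1$. Then $\osc_If_m\leq n^{-\alpha}\osc_{I''}f_{m-1}$, and the claim follows by induction on $j$.

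Let $f$ be a cluster point of $(f_m)$ in the compact space $M^{L(H)}$. Being $S$-antipodal is a closed condition, because $S$ is finite. For a given $n$-adic interval $I$, the condition $\osc_I\leq2\la(I)^\alpha$ is closed as well, and $f_m$ satisfies it for all large $m$. Hence $f$ satisfies all these conditions, and it is Lipschitz by Lemma \ref{lem:osc}.
\end{proof}

The rest of the section is devoted to Proposition \ref{prop:renorm}.

\subsection{Preliminary tools}

We need three lemmas. The first one turns several antipodal pairs into a variation of a single real number. We endow $M^7$ with the maximum metric.

\begin{lemma}\label{lem:poly}
There exist $\eta>0$ and a $1$-Lipschitz map $P:M^7\to[-1,1]$ with the following property. If $y_l,z_l\in M$ satisfy $d(y_l,z_l)=2$ for $1\leq l\leq7$, then $P$ takes on $\prod_{l=1}^7\{y_l,z_l\}$ two values which differ by at least $\eta$.
\end{lemma}
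\begin{proof}
We view $M$ inside $\R^4$, and write $w^{(1)},\dots,w^{(4)}$ for the real coordinates of $w\in M$. Let $e_c$ be the elementary symmetric polynomial of degree $c$ in $7$ variables, and
$$
Q(w_1,\dots,w_7)=\sum_{c=1}^4 e_c\big(w_1^{(c)},\dots,w_7^{(c)}\big).
$$
Given $y_l,z_l$ as in the statement, let $c(l)$ be the largest $c$ such that $y_l^{(c)}\neq z_l^{(c)}$. Since $0+1+2+3<7$, some $c\in\{1,2,3,4\}$ occurs at least $c$ times among the $c(l)$. We choose a set $J$ of exactly $c$ indices $l$ with $c(l)=c$.

Fix $w_l=y_l$ for $l\notin J$, and apply to $Q$, successively for each $l\in J$, the operation `value at $w_l=z_l$ minus value at $w_l=y_l$'. A summand of index $c'>c$ is killed, because $y_l^{(c')}=z_l^{(c')}$ for $l\in J$. A summand of index $c'<c$ is killed, because each of its monomials misses some index of $J$. The summand of index $c$ yields $\prod_{l\in J}(z_l^{(c)}-y_l^{(c)})\neq0$. Therefore $Q$ is not constant on $\prod_l\{y_l,z_l\}$.

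The difference between the maximum and the minimum of $Q$ on this finite set is then a positive continuous function on the compact space of all such families $(y_l,z_l)_l$. So it has a positive lower bound. Since $Q$ is a polynomial, a small positive multiple $P$ of $Q$ has all the required properties.
\end{proof}

The second lemma is the only place where the hypothesis on $H\times H$ is used.

\begin{lemma}\label{lem:powers}
There exists $\kappa\geq1$ such that, for every $k\geq1$, one can find a homomorphism $\iota:H^k\to H$ and a map $\tau:H\to H^k$ satisfying
\begin{enumerate}
\item $|\iota(b)|\leq(2k)^\kappa$ for all $b\in B^k$,
\item $\tau(\iota(b)h)=b\,\tau(h)$ for all $b\in H^k$ and $h\in H$.
\end{enumerate}
Here $B^k\subset H^k$ is the cartesian power.
\end{lemma}
\begin{proof}
Let $j:H\times H\to H$ be an injective homomorphism, and $\Lambda\geq1$ the largest length of the elements $j(s,1)$ and $j(1,s)$, for $s\in S$. Then $|j(g,h)|\leq\Lambda(|g|+|h|)$. We define injective homomorphisms $j_m:H^{2^m}\to H$ by $j_0=\mathrm{Id}$ and $j_{m+1}(b,b')=j(j_m(b),j_m(b'))$. By induction, $|j_m(b)|\leq(2\Lambda)^m=(2^m)^\kappa$ for $b\in B^{2^m}$, where $\kappa=\log_2(2\Lambda)$.

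Choose $m$ with $k\leq2^m<2k$, and let $\iota$ be the restriction of $j_m$ to the first $k$ factors. This gives (1). Now fix a set $R$ of representatives for the cosets $\iota(H^k)h$. Since $\iota$ is injective, each $h\in H$ is uniquely of the form $\iota(\tau(h))\,r$ with $\tau(h)\in H^k$ and $r\in R$. This gives (2).
\end{proof}

The third lemma passes from a ball of $H$ to a single generator. For $u:L(H)\to\R$ a bounded function, we define its envelope by
$$
u^*(x)=\max_{h\in H}\big(u(hx)-|h|\big).
$$
The maximum is attained, since $u$ is bounded and the balls of $H$ are finite.

\begin{lemma}\label{lem:envelope} Let $u:L(H)\to\R$ be bounded.
\begin{enumerate}
\item For every $A\in\Alg$ we have $\osc_Au^*\leq\osc_Au$.
\item If $x\in L(H)$ and $h\in H$ satisfy $u(hx)-u(x)>|h|$, then there exists $s\in S$ with $u^*(sx)=u^*(x)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x=y$ outside $A$, then $hx=hy$ outside $A$ for every $h\in H$, and (1) follows.

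For every $s\in S$, the inequality $|g|\geq|gs|-1$ gives
$$
u^*(sx)=\max_{g\in H}\big(u(gsx)-|g|\big)\leq\max_{g\in H}\big(u(gsx)-|gs|\big)+1=u^*(x)+1 .
$$
Under the assumption of (2) we have $u^*(x)>u(x)$, so the maximum defining $u^*(x)$ is attained at some $g_0\neq1$. Write $g_0=g_1s$ with $s\in S$ and $|g_1|=|g_0|-1$. Then $u^*(sx)\geq u(g_1sx)-|g_1|=u^*(x)+1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:renorm} : definition of $T$}

Let $P$, $\eta$ and $\kappa$ be given by Lemmas \ref{lem:poly} and \ref{lem:powers}, and set $\sigma=\eta\,(\#B)^{-7}$. We first choose an integer $D$ with $D(\frac12-\alpha)>\kappa$. We can then choose an integer $q\geq2$ so large that
\begin{equation}\label{eq:choice}
2\pi D\,\sigma^{-D}(14Dq)^\kappa\leq q^{D(\frac12-\alpha)} .
\end{equation}
We set
$$
n=q^D,\qquad \rho=(14Dq)^\kappa,\qquad K=\{1,\dots,D\}\times\{1,\dots,q\}.
$$
None of these choices depends on $f$. We label the $n$ intervals of level $1$, in any way, by the tuples $\ba=(a_1,\dots,a_D)\in\{1,\dots,q\}^D$, and we denote $\theta_\ba$ the corresponding affine maps.

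We apply Lemma \ref{lem:powers} with $k=7Dq$, and we identify $H^k$ with $(H^7)^K$. An element $b$ of this group has components $b_{t,a}=(b_{t,a,1},\dots,b_{t,a,7})$ for $(t,a)\in K$, and similarly $\tau$ has components $\tau_{t,a,l}:H\to H$. We have $|\iota(b)|\leq\rho$ for $b\in(B^7)^K$.

Now let $f:L(H)\to M$ be $S$-antipodal. For $(t,a)\in K$ and $y\in L(H)$ we set
$$
W_{t,a}(y)=P\big(f(\tau_{t,a,1}\circ y),\dots,f(\tau_{t,a,7}\circ y)\big)\in[-1,1],
$$
and for $x\in L(H)$ we set
$$
U(x)=\sum_{\ba\in\{1,\dots,q\}^D}\ \prod_{t=1}^DW_{t,a_t}(x\circ\theta_\ba),\qquad\qquad u(x)=\frac{2\rho}{\sigma^D\sqrt n}\,U(x).
$$
The function $u$ is bounded, so we can define
$$
Tf(x)=\Big(\exp\big(\ii\pi\,u^*(x)\big),\ \exp\big(\ii\pi\,(-u)^*(x)\big)\Big)\in M .
$$

\subsection{Proof of Proposition \ref{prop:renorm} : antipodality}

Let $b$ be uniformly distributed in $(B^7)^K$, so that the variables $b_{t,a}\in B^7$ are independent. Fix $y\in L(H)$ and $(t,a)\in K$, and write $y_l=\tau_{t,a,l}\circ y$. Applying Lemma \ref{lem:powers} (2) at each point of $\Omega$, we get
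$$
W_{t,a}(\iota(b)y)=P\big(f(b_{t,a,1}\,y_1),\dots,f(b_{t,a,7}\,y_7)\big).
$$
This is a function $w$ of $b_{t,a}$ alone. Since $f$ is $S$-antipodal, there exist $s_1,\dots,s_7\in S$ with $d(f(s_ly_l),f(y_l))=2$. By Lemma \ref{lem:poly}, the function $w$ takes on $\prod_l\{1,s_l\}\subset B^7$ two values which differ by at least $\eta$. Each of them has probability at least $(\#B)^{-7}$. Denoting $w'$ an independent copy of $w$, we obtain
$$
\Var w=\tfrac12\,\EE(w-w')^2\geq(\#B)^{-14}\eta^2=\sigma^2 .
$$

Now fix $x\in L(H)$. As $\iota(b)$ is a constant map, we have $(\iota(b)x)\circ\theta_\ba=\iota(b)(x\circ\theta_\ba)$. Hence $b\mapsto U(\iota(b)x)$ has the form considered in Lemma \ref{lem:products}, for the $n$ distinct subsets $\{(1,a_1),\dots,(D,a_D)\}$ of $K$. It follows that
$$
\EE\big(U(\iota(b)x)-U(x)\big)^2\geq\Var U(\iota(b)x)\geq\sigma^{2D}n .
$$
So there is a value of $b$ for which $h=\iota(b)$ satisfies $|U(hx)-U(x)|\geq\sigma^D\sqrt n$, that is
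$$
|u(hx)-u(x)|\geq2\rho>|h| .
$$
Lemma \ref{lem:envelope} (2) then applies at $x$ to one of the functions $u$ and $-u$. It provides $s\in S$ such that the corresponding coordinate of $Tf(sx)$ is the opposite of that of $Tf(x)$. Thus $Tf$ is $S$-antipodal.

\subsection{Proof of Proposition \ref{prop:renorm} : oscillations}

Let $A\in\Alg$, and let $x,x'\in L(H)$ agree outside $\theta_\ba(A)$ for some $\ba$. The sums defining $U(x)$ and $U(x')$ can differ only in the term of index $\ba$. The maps $x\circ\theta_\ba$ and $x'\circ\theta_\ba$ agree outside $A$, and so do their composites with any $\tau_{t,a,l}$. Since $P$ is $1$-Lipschitz, each of the $D$ factors of this term changes by at most $\osc_Af$. All the factors lie in $[-1,1]$, whence
$$
\osc_{\theta_\ba(A)}U\leq D\osc_Af .
$$
The map $v\mapsto\exp(\ii\pi v)$ is $\pi$-Lipschitz. By Lemma \ref{lem:envelope} (1) and \eqref{eq:choice} we conclude that
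$$
\osc_{\theta_\ba(A)}Tf\leq\pi\osc_{\theta_\ba(A)}u\leq\frac{2\pi D\rho}{\sigma^D\sqrt n}\osc_Af\leq n^{-\alpha}\osc_Af .
$$
This completes the proof of Proposition \ref{prop:renorm}, and with it those of Theorems \ref{theo:antipodal} and \ref{theo:main}.

\section{The critical exponent}
\label{sect:critical}

We derive Theorem \ref{theo:critical} from a concentration estimate. For $\DD$ a finite partition of $\Omega$ into intervals, we say that a random element $\xi$ of $L(Z)$ is \emph{$\DD$-independent} if it takes finitely many values and its restrictions to the members of $\DD$ are independent.

\begin{proposition}\label{prop:concentration}
For every $\eps>0$ there exists a finite partition $\DD$ of $\Omega$ into intervals with the following property. For every set $Z$, every $f:L(Z)\to\R$ which is $1$-Lipschitz for $d_{1/2}$, and every $\DD$-independent random element $\xi$ of $L(Z)$, we have $\Var f(\xi)\leq\eps$.
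\end{proposition}

At a single scale, \eqref{eq:hoeffding} only bounds this variance by a constant, because $\sum_{I\in\DD}\phi_{1/2}(I)^2=1$. The gain comes from comparing consecutive scales.

\subsection{A consequence of the central limit theorem}

For $F$ a real function of independent variables $\xi_1,\dots,\xi_m$ with finitely many values, we set
$$
\delta(F)=\sum_{k=1}^m\EE\Var_kF-\Var F .
$$
By \eqref{eq:hoeffding} we have
\begin{equation}\label{eq:defect}
\delta(F)=\sum_{J\neq\emptyset}(\#J-1)\|F_J\|_2^2\ \geq\ \Big\|F-\EE F-\sum_{k=1}^mF_{\{k\}}\Big\|_2^2\ \geq\ 0 .
\end{equation}

\begin{lemma}\label{lem:clt}
For every $\eps>0$ there exists $m\geq2$ with the following property. Let $F$ be as above, with $m$ variables. Assume that any two values of $F$ differ by at most $1$, and that changing one variable changes $F$ by at most $m^{-1/2}$. Then $\Var F\leq\eps+m\,\delta(F)$.
\end{lemma}
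\begin{proof}
Otherwise there are $\eps>0$ and, for every $m\geq2$, such a function $F^m$ of $m$ variables with $\Var F^m>\eps+m\,\delta(F^m)$. Since $\Var F^m\leq1$, we have $\delta(F^m)\to0$. Along a subsequence, $\Var F^m$ converges to some $v\in[\eps,1]$.

For each $m$, the variables $F^m_{\{k\}}=\EE(F^m\,|\,\xi_k)-\EE F^m$ are independent, centered, and bounded in absolute value by $m^{-1/2}$. By \eqref{eq:defect}, the difference between their sum and $F^m-\EE F^m$ tends to $0$ in $\|\cdot\|_2$. In particular the variance of their sum tends to $v$ along the subsequence. By Lindeberg's central limit theorem for triangular arrays, this sum converges in law to a centered Gaussian of variance $v>0$, and so does $F^m-\EE F^m$. This is impossible, as $F^m-\EE F^m$ takes its values in $[-1,1]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:concentration}}

Let $m$ be given by Lemma \ref{lem:clt} for $\eps/2$, and choose an integer $N\geq2m/\eps$. We denote $\DD_j$ the partition of $\Omega$ into $m$-adic intervals of level $j$, and we take $\DD=\DD_N$.

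Let $f$ and $\xi$ be as in the statement. For $j\leq N$ and $I\in\DD_j$, let $v(I)$ be the expectation of the conditional variance of $f(\xi)$ given the restriction of $\xi$ to $\Omega\setminus I$. We set $V_j=\sum_{I\in\DD_j}v(I)$. Then $V_0=\Var f(\xi)$. Moreover $\osc_If\leq\la(I)^{1/2}$, hence $v(I)\leq\la(I)$ and $V_N\leq1$.

Let $j<N$ and $I\in\DD_j$, and let $I_1,\dots,I_m$ be the members of $\DD_{j+1}$ contained in $I$. Once the restriction of $\xi$ to $\Omega\setminus I$ is fixed, $F=\la(I)^{-1/2}f(\xi)$ is a function of the independent restrictions of $\xi$ to $I_1,\dots,I_m$. It satisfies the assumptions of Lemma \ref{lem:clt}, because $\la(I_k)=\la(I)/m$. We apply this lemma and \eqref{eq:defect}, multiply by $\la(I)$, and average over the restriction to $\Omega\setminus I$. This yields
$$
v(I)\leq\sum_{k=1}^mv(I_k)\qquad\mbox{and}\qquad v(I)\leq\frac\eps2\,\la(I)+m\Big(\sum_{k=1}^mv(I_k)-v(I)\Big).
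$$
Summing over $I\in\DD_j$, we get $V_j\leq V_{j+1}$ and $V_j\leq\eps/2+m(V_{j+1}-V_j)$. Therefore
$$
\Var f(\xi)=V_0\leq\frac1N\sum_{j=0}^{N-1}V_j\leq\frac\eps2+\frac mN(V_N-V_0)\leq\eps ,
$$
as required.

\subsection{Proof of Theorem \ref{theo:critical}}

Let $G$ be an amenable topological group, and let $\Gamma=L_0(\phi_{1/2},G)$ act continuously on a non-empty compact Hausdorff space $X$. Fix a finite set $\Psi$ of continuous real functions on $X$, and a finite set $\Sigma\subset\Gamma$ containing $1$. We are going to show that the continuous function
$$
\Theta(z)=\sum_{\psi\in\Psi}\sum_{\gamma\in\Sigma}\big(\psi(\gamma z)-\psi(z)\big)^2
$$
has infimum $0$ on $X$. This is enough. Indeed, the zero sets of these functions are then non-empty and compact, and they decrease as $\Psi$ and $\Sigma$ increase. So they have a common point, which is fixed by $\Gamma$.

Let $\eps>0$ and $z_0\in X$. For $\psi\in\Psi$ and $\gamma\in\Sigma$, consider the bounded function $f_{\psi,\gamma}(x)=\psi(\gamma xz_0)$ on $L(G)$. By compactness, $\sup_{z\in X}|\psi(\gamma yz)-\psi(\gamma z)|$ tends to $0$ as $y\to1$ in $\Gamma$, and in particular as $d_{1/2}(y,1)\to0$. Since $d_{1/2}(x',x)=d_{1/2}(x'x^{-1},1)$, the function $f_{\psi,\gamma}$ is uniformly continuous for $d_{1/2}$. For $C$ large enough, it is therefore uniformly within $\eps$ of the $C$-Lipschitz function
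$$
x\mapsto\inf_{y\in L(G)}\big(f_{\psi,\gamma}(y)+C\,d_{1/2}(x,y)\big).
$$
We choose one $C$ for all $\psi$ and $\gamma$, and apply Proposition \ref{prop:concentration} with $\eps^2/C^2$ in place of $\eps$. We get a partition $\DD$ such that every $\DD$-independent $\xi$ satisfies
\begin{equation}\label{eq:small}
\|f_{\psi,\gamma}(\xi)-\EE f_{\psi,\gamma}(\xi)\|_2\leq2\eps\qquad(\psi\in\Psi,\ \gamma\in\Sigma).
\end{equation}

Let $\mathcal P$ be a finite partition into intervals which refines $\DD$, and on whose members all the elements of $\Sigma$ are constant. For $I\in\mathcal P$, let $G_I$ be the subgroup of $\Gamma$ made of the maps which are constant on $I$ and equal to $1$ elsewhere. These subgroups commute with each other, and their product contains $\Sigma$. They are continuous homomorphic images of $G$, hence amenable.

Consider the random elements $\xi=\prod_{I\in\mathcal P}\xi_I$, where the $\xi_I\in G_I$ are independent and take finitely many values. They are $\DD$-independent. Let $\mathcal C$ be the weak-$*$ closure of the set of laws of the points $\xi z_0$, inside the compact convex set of Radon probability measures on $X$. This set of laws is stable under convolution by any finitely supported probability measure on one of the $G_I$, and by continuity so is $\mathcal C$. Thus, for $\mu\in\mathcal C$ and $I\in\mathcal P$, the closed convex hull of the orbit $G_I\mu$ is contained in $\mathcal C$. By amenability this hull contains a $G_I$-invariant measure. Moreover, if $\mu$ is invariant under some $G_{I'}$ with $I'\neq I$, then so is every element of the hull. Treating the members of $\mathcal P$ one after the other, we obtain an element of $\mathcal C$ which is invariant under all the $G_I$, hence under $\Sigma$.

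Approximating this measure by the law of some $\xi z_0$, we find a $\DD$-independent $\xi$ such that
$$
|\EE f_{\psi,\gamma}(\xi)-\EE f_{\psi,1}(\xi)|\leq\eps\qquad(\psi\in\Psi,\ \gamma\in\Sigma).
$$
Together with \eqref{eq:small} this gives $\|f_{\psi,\gamma}(\xi)-f_{\psi,1}(\xi)\|_2\leq5\eps$. Hence $\EE\,\Theta(\xi z_0)\leq25\,\eps^2\,\#\Psi\,\#\Sigma$. As $\eps$ is arbitrary, the infimum of $\Theta$ is $0$, and the theorem follows.

\end{document}
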